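\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tabularx,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Gossip}{\textnormal{\textsc{Gossiping}}\xspace}
\newcommand{\Clique}{\textnormal{\textsc{Clique}}\xspace}
\newcommand{\collapse}{$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$\xspace}
\newcommand{\problemdef}[3]{%
\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\textsc{#1}\par\smallskip
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & #2\\ Question: & #3
\end{tabularx}\end{minipage}}\end{center}}

\title{Recognizing Label-Connected Graphs Is Hard\\ with a Single Vertex of High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
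A graph is label-connected if its edges, viewed as telephone calls, can
be ordered so that every vertex learns the secret of every other vertex.
The recognition problem is called \Gossip. Klasing, Mertzios, Molter,
Morawietz, and Spirakis solved it in polynomial time at maximum degree
four and gave a randomized fixed-parameter algorithm for the excess
$\delta=m-(2n-4)$. They asked whether the excess admits a polynomial
kernel, and whether the problem stays tractable when few vertices have
degree greater than four.

We answer both questions negatively with one reduction. \Gossip is
NP-complete on simple graphs in which exactly one vertex has degree
greater than four. On these graphs, it has no polynomial compression
for the excess or the maximum degree unless \collapse. It is also
WK[1]-hard for both parameters, which is the standard evidence against
polynomial Turing kernels. The lower bounds for the excess persist at
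maximum degree five. Finally, we consider the route to derandomization
proposed by the same authors, namely a deterministic representation of
$(2,2)$-sparsity matroids. We show that it would yield deterministic
representations of all transversal matroids and gammoids.
\end{abstract}

\section{Introduction}

In the gossip problem, each of $n$ participants holds a secret, and two
participants who speak on the telephone tell each other all secrets
they have heard. Without restrictions on who may call whom, the
shortest schedule that informs everyone has $2n-4$ calls for
$n\geq4$~\cite{BS72,HMS72}. If the possible calls are the edges of a
graph and no call may be repeated, a successful schedule need not
exist.

Formally, a labeling $\lambda\colon E\to\mathbb N$ of a multigraph
$G=(V,E)$ is \emph{temporally connecting} if, for all $u,v\in V$, the
labels strictly increase along some path from $u$ to $v$. A multigraph
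with such a labeling is \emph{label-connected}.

\problemdef{Gossiping}{An undirected multigraph $G$ with $n$ vertices
and $m$ edges.}{Is $G$ label-connected?}

This problem is NP-complete~\cite{GCV91}. Klasing, Mertzios, Molter,
Morawietz, and Spirakis~\cite{KMMMS26} recently showed that it becomes
tractable near the extremal number of calls. Their randomized algorithm
runs in $2^{\Oh(\delta)}n^3$ time, where $\delta=m-(2n-4)$ is the
\emph{excess}. Graphs of maximum degree four have excess at most four,
and for them they obtain a deterministic cubic algorithm. At maximum
degree five, they prove NP-completeness. Their paper ends with three
questions about how far this tractability extends.
\begin{enumerate}
\item[(Q1)] Can the excess algorithm be made deterministic? They
observe that a deterministic representation of $(2,2)$-sparsity
matroids would suffice.
\item[(Q2)] Is there a polynomial kernel for the excess?
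\item[(Q3)] Does the number of vertices of degree at least five give an
FPT algorithm, or at least an XP algorithm?
\end{enumerate}

\subsection{Our Contribution}

We settle (Q2) and (Q3) under standard complexity assumptions. We do not
settle (Q1), but we show that the suggested approach contains a
well-known open derandomization problem.

\subparagraph*{One Vertex of High Degree (Sections~\ref{sec:paths}
and~\ref{sec:main}).}
\Gossip is NP-complete on simple graphs with exactly one vertex of
degree greater than four (Corollary~\ref{cor:np}). Thus the algorithm
for maximum degree four cannot tolerate a single exceptional vertex,
unless $\mathrm P=\mathrm{NP}$. This answers (Q3) at the smallest
possible parameter value.

\subparagraph*{Kernelization (Section~\ref{sec:consequences}).}
Our reduction transforms the search for a $k$-clique in an $N$-vertex
graph into an instance whose exceptional vertex has degree only
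$\Oh(k^2\log N)$ (Theorem~\ref{thm:main}). Consequently, \Gossip has no
polynomial compression for the excess unless \collapse, and it is
WK[1]-hard for this parameter (Corollary~\ref{cor:kernel}). This answers
(Q2). Both statements also hold for the \emph{degree surplus}
$\sigma=\sum_v\max\{0,\deg(v)-4\}$. This is a stronger conclusion,
because $\delta\leq4+\sigma/2$, whereas $\sigma$ is not bounded in terms
of $\delta$. The lower bounds remain valid at maximum degree five
(Corollary~\ref{cor:five}).

\subparagraph*{Representing Sparsity Matroids (Section~\ref{sec:matroids}).}
Every loopless transversal matroid is a contraction of the
$(2,2)$-sparsity matroid of a simple graph, and the graph can be built
in linear time (Theorem~\ref{thm:transversal}). A deterministic
polynomial-time representation of these sparsity matroids would
therefore give one for every gammoid (Corollary~\ref{cor:gammoids}).

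\subparagraph*{Organization.}
Section~\ref{sec:prelim} collects definitions and the cited results.
Section~\ref{sec:overview} outlines the constructions. The proofs
occupy Sections~\ref{sec:paths}--\ref{sec:matroids}, and
Section~\ref{sec:conclusion} lists open questions.

\subsection{Related Work}

Label-connected graphs are characterized by the presence of either two
spanning trees with at most one common edge or a cycle with two
suitable spanning forests. See~\cite{KMMMS26} for the history of this
theorem and a proof, and~\cite{Directed26} for the directed setting.

Like the hardness proofs in~\cite{GCV91,KMMMS26}, ours passes through
the problem of packing a path and two spanning trees. Two ideas come
from the degree-five reduction in~\cite{KMMMS26}. A choice of path is
forbidden by making it disconnect the graph, and the path is kept out of
a gadget by leaving it too few edges there. That reduction uses many
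vertices of degree three and five. Our task is to avoid both kinds
while keeping the excess much smaller than the graph.

Our intermediate problem is a variant of finding a path that avoids
forbidden pairs, whose NP-completeness goes back to Gabow, Maheshwari,
and Osterweil~\cite{GMO76}. The kernelization lower bounds use
cross-composition~\cite{BJK14,FS11} and the completeness theory of
Hermelin et al.~\cite{HKSWW15}.

Randomized representations of transversal matroids and gammoids are
basic tools in parameterized algorithms~\cite{Marx09,KW20}. The best
deterministic constructions in the literature, as far as we know, take
quasipolynomial time~\cite{GLMPSZ25}.

\section{Preliminaries}
\label{sec:prelim}

\subparagraph*{Graphs.}
Graphs are finite, undirected, and loopless. They may have parallel
edges unless they are called simple. For a vertex set $U$, an edge
\emph{leaves} $U$ if exactly one of its endpoints lies in $U$. We write
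$d_G(U)$ for the number of such edges in $G$.

\subparagraph*{Spanning Trees.}
We use the following case of the tree-packing theorem.

\begin{theorem}[Tutte~\cite{Tutte61}, Nash-Williams~\cite{NW61}]
\label{thm:packing}
A graph has two edge-disjoint spanning trees if and only if, for every
partition of its vertices into $p+1$ nonempty parts, at least $2p$ edges
join different parts.
\end{theorem}

Suppose that $G[S]$ has two edge-disjoint spanning trees. Then $G$ has
two such trees if and only if the contracted graph $G/S$ does. In one
direction, contract both trees and take a spanning tree of each image.
In the other, add one tree of $G[S]$ to each tree of $G/S$. We will
mainly apply this observation to $K_4$, whose edges split into two
Hamiltonian paths.

\problemdef{PathTreeTree (PTT)}{A graph $G$ and two distinct vertices
$s,t$.}{Does $G$ have an $s$-$t$ path $P$ such that $G-E(P)$ has two
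edge-disjoint spanning trees?}

We call such a path \emph{feasible}.

\begin{theorem}[G\"obel, Cerdeira, and Veldman
{\cite[proof of Theorem~17]{GCV91}}; see also~\cite{KMMMS26}]
\label{thm:ptt}
Let $G'$ arise from $G$ by joining $s$ to $t$ by a four-edge path whose
three internal vertices are new. Then $G'$ is label-connected if and
only if $G$ has a feasible $s$-$t$ path.
\end{theorem}

\subparagraph*{Parameterized Complexity.}
A \emph{polynomial compression} maps, in polynomial time, an instance
with parameter $\kappa$ to an equivalent instance of some fixed language
of size $\kappa^{\Oh(1)}$. Polynomial kernels are a special case.

\begin{theorem}[{Special case of cross-composition~\cite{BJK14}}]
\label{thm:cross}
Let $\Pi$ be a parameterized problem. Suppose that a polynomial-time
algorithm takes $q$ instances of \Clique, all with the same number $N$
of vertices and the same clique size, and outputs one instance of $\Pi$.
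Suppose further that the output parameter is polynomial in $N+\log q$,
and that the output is positive exactly when some input is positive.
Then $\Pi$ has no polynomial compression unless \collapse.
\end{theorem}

A \emph{polynomial parameter transformation} is a polynomial-time
many-one reduction that increases the parameter at most polynomially.
Under these reductions, \Clique parameterized by $k\log N$ is complete
for the class WK[1]~\cite{HKSWW15}. Here $k$ is the clique size and $N$
is the number of vertices. Hermelin et al.\ conjecture that no
WK[1]-hard problem has a polynomial Turing kernel.

\subparagraph*{Matroids.}
The \emph{$(2,2)$-sparsity matroid} of $G$ is the union $M(G)\vee M(G)$
of two copies of its graphic matroid. An edge set is independent if it
is a union of two forests. A bipartite graph with sides $X,Y$ defines a
\emph{transversal matroid} on $X$, whose independent sets are those that
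can be matched into $Y$. A \emph{gammoid} is given by a digraph, a ground
set of vertices, and a set of sources. A set is independent if it can be
reached from the sources by vertex-disjoint paths.

\section{Technical Overview of Our Results}
\label{sec:overview}

\subsection{Conflict-Free Paths}

We first express \Clique as the search for a short path that avoids
conflicting pairs of edges. For each pair of clique positions, the path
crosses a gadget in which it selects two adjacent vertices. Different
gadgets must agree on the vertex assigned to a position. Forbidding all
unequal choices directly would put each edge in too many conflicts.
Instead, the path spells out each vertex in a ternary tree, and we
forbid only the first digit at which two choices could differ. Each
edge then has at most four conflicts.

\subsection{One Vertex of High Degree}

A degree-four vertex inside a feasible path retains only two edges for
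the trees. We show that this loss is harmless if each path vertex can
send two units of flow to a common \emph{hub}, and if sets avoiding the
path and the hub have at least four leaving edges.

To enforce a conflict, we put a marker on each of its two edges. The
flow of either marker must pass through the other and then leave along
the edge carrying it. Hence the path can visit one marker but not both.

Joining all other potential path vertices directly to the hub would
give the hub a degree proportional to the size of the graph. However,
only the vertices on one short path need flow. We therefore attach them
to a long, narrow cylindrical grid whose two ends meet at the hub. Its
circumference equals the permitted number of path vertices. Finally,
replacing each grid vertex by a $K_4$ keeps the path out of the grid
without creating vertices of degree three.

\subsection{Representing Sparsity Matroids}

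For a bipartite graph with sides $X,Y$, we construct two forests in which
each vertex of $Y$ lacks one parent edge. Each $x\in X$ has a path that
passes its neighbors, together with one optional edge. Adding the
optional edge forces an exchange along this path, which supplies the
missing parent edge of one neighbor. A set of optional edges can
therefore be added exactly when its elements can be matched.

\section{Conflict-Free Paths}
\label{sec:paths}

A \emph{conflict} in a graph is an unordered pair of edges, which may
coincide. A path is \emph{conflict-free} if it does not contain both
edges of any conflict. In particular, it avoids each edge that conflicts
with itself. Such a conflict counts as two occurrences of the edge.

\problemdef{Conflict-Free Path (CFP)}{A graph $H$ with two vertices
$s,t$ of degree one and all other vertices of degree four, a list of
conflicts in which each edge occurs at most four times, and an integer
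$1\leq\ell\leq|E(H)|$.}{Is there a conflict-free $s$-$t$ path with at
most $\ell$ edges?}

\begin{lemma}\label{lem:clique}
Given a simple $N$-vertex graph $F$ and an integer $2\leq k\leq N$, one
can construct in polynomial time a CFP instance with
$\ell=\Oh(k^2\log N)$ that is positive if and only if $F$ has a
$k$-clique.
\end{lemma}
\begin{proof}
Let $h=\lceil\log_3N\rceil\geq1$. After adding isolated vertices, we may
assume that $V(F)=\{0,1,2\}^h$. We write $u\circ v$ for the concatenation
of two words.

\subparagraph*{Construction.}
A \emph{table} consists of a left and a right ternary tree. The vertices
of each tree are the words over $\{0,1,2\}$ of length at most $2h-1$.
The root is the empty word. For each nonempty word $w$, \emph{edge $w$}
joins $w$ to the word obtained by deleting its last digit. For every
ordered pair $(u,v)\in V(F)^2$, add a \emph{middle edge}. Its left
endpoint is the prefix of $u\circ v$ of length $2h-1$, and its right
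endpoint is the prefix of $v\circ u$ of that length. Each leaf receives
three middle edges.

Take one table for each pair $1\leq i<j\leq k$. Assign its left tree to
$i$ and its right tree to $j$. Arrange the tables in a sequence, and join
the right root of each table to the left root of the next. Join a new
vertex $s$ to the first left root and a new vertex $t$ to the last right
root. This graph $H$ has the required degrees. Set
\[
 \ell=4h\binom k2+1.
\]

There are two kinds of conflicts.
\begin{itemize}
\item The middle edge $(u,v)$ conflicts with itself unless $u$ and $v$
are adjacent in $F$.
\item For each $i$, order the $k-1$ trees assigned to $i$. Consider two
consecutive trees, a word $w$ of length less than $h$, and distinct
digits $a,b$. Edge $w\circ a$ of the first tree conflicts with edge
$w\circ b$ of the second.
\end{itemize}
A tree is compared with at most two others, and each comparison uses an
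edge at most twice. Middle edges occur only in conflicts of the first
kind. Thus every edge occurs at most four times.

\subparagraph*{Correctness.}
Every $s$-$t$ path uses the $\binom k2+1$ edges outside the tables and at
least $4h-1$ edges in each table. A path of length at most $\ell$
therefore crosses every table by a shortest root-to-root path. These
paths correspond bijectively to the middle edges. The path for $(u,v)$
follows the prefixes of $u\circ v$ in the left tree and those of
$v\circ u$ in the right tree. We say that it \emph{selects} $u$ on the
left and $v$ on the right.

Conflicts of the first kind are avoided exactly when the two selected
vertices of each table are adjacent. If two consecutive trees select
different vertices, the first differing digit gives a violated conflict
of the second kind. If they select the same vertex, no conflict between
them is violated. Hence conflict-free paths of length at most $\ell$
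correspond to choices of pairwise adjacent vertices $u_1,\ldots,u_k$.
These vertices are distinct because $F$ has no loops.
\end{proof}

\section{Hardness with One Vertex of High Degree}
\label{sec:main}

We begin with two tools, one for constructing spanning trees and one for
restricting feasible paths. We then reduce CFP to PTT and derive the
lower bounds.

\subsection{A Packing Criterion and Guards}

\begin{lemma}\label{lem:criterion}
Let $G$ be a graph, let $z\in V(G)$, and let
$D\subseteq V(G)\setminus\{z\}$. Suppose that every nonempty
$U\subseteq V(G)\setminus\{z\}$ satisfies
\begin{enumerate}
\item[(a)] $d_G(U)\geq2|U\cap D|$, and
\item[(b)] $d_G(U)\geq4$ if $U\cap D=\varnothing$.
\end{enumerate}
Then $G$ has two edge-disjoint spanning trees.
\end{lemma}
\begin{proof}
Consider a partition $X_0,\ldots,X_p$ with $z\in X_0$ and $p\geq1$.
Let $e$ be the number of edges joining different parts, and put
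$U=X_1\cup\cdots\cup X_p$. Since $d_G(X_0)=d_G(U)$, condition~(a) gives
\[
 2e=d_G(U)+\sum_{i=1}^p d_G(X_i)
 \geq\sum_{i=1}^p\bigl(2|X_i\cap D|+d_G(X_i)\bigr).
\]
Each summand is at least four, by (a) if $X_i$ meets $D$ and by (b)
otherwise. Thus $e\geq2p$, and Theorem~\ref{thm:packing} applies.
\end{proof}

In a PTT instance, a \emph{guard} is an induced $K_4$ that avoids $s,t$
and in which each vertex is incident with exactly one leaving edge.

\begin{lemma}\label{lem:guard}
A feasible path contains no vertex of a guard.
\end{lemma}
\begin{proof}
Exactly ten edges have an endpoint in a guard. Root the two spanning
trees at $s$. The parent edges of the four guard vertices account for
eight of the ten edges. A path through the guard would need two leaving
edges. These have different endpoints in the guard, so the path would
also need an internal edge. This requires eleven edges in total.
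\end{proof}

\subsection{The Construction}

Fix a CFP instance $(H,s,t,\ell)$ with its conflicts, and put
$W=10\ell+1$. We first build a multigraph $G_0$.

\subparagraph*{Routes.}
Replace each edge of $H$ by a path of ten \emph{route edges}, and number
its internal vertices $1,\ldots,9$. The degree-four vertices of $H$ are
called \emph{junctions}. For each occurrence of an edge in a conflict,
choose a different vertex in one of the positions $2,4,6,8$ on its path
and call it a \emph{marker}. All remaining internal vertices, as well as
$s$ and $t$, are \emph{taps}. Every route edge at a junction or a marker
leads to a tap.

\subparagraph*{Conflicts.}
For each conflict, add a \emph{conflict vertex} and join it by two
parallel edges to each of the two corresponding markers. We call these
markers \emph{partners}.

\subparagraph*{The Cylinder.}
List the taps as $x_1,\ldots,x_L$. Add a \emph{hub} $z$ and \emph{grid
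vertices} $g_{i,j}$ for $1\leq i\leq L$ and $1\leq j\leq W$. Add the
pairwise edge-disjoint cycles
\begin{align*}
 &(x_i,g_{i,1},\ldots,g_{i,W},x_i) &&\text{for }1\leq i\leq L,\\
 &(z,g_{1,j},\ldots,g_{L,j},z) &&\text{for }1\leq j\leq W.
\end{align*}
We call the former \emph{rings} and the latter \emph{rails}. Their edges
are the \emph{cylinder edges}. This completes $G_0$.

\subparagraph*{Guards.}
Every grid vertex and every conflict vertex has degree four. Replace
each of them by a $K_4$, attaching its four incident edges to the four
different vertices of this $K_4$. Call the resulting graph $G$.

The graph $G$ is simple. Indeed, every edge other than a route edge has
an endpoint in a guard, and each guard vertex has only one leaving edge.
The hub has degree $2W$, the vertices $s,t$ have degree three, and all
other vertices have degree four. Summing the degrees gives
\begin{equation}\label{eq:count}
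 |E(G)|=2(|V(G)|-1)+(W-1).
\end{equation}

\subsection{Correctness}

\begin{lemma}\label{lem:sound}
If $G$ has a feasible $s$-$t$ path, then the CFP instance is positive.
\end{lemma}
\begin{proof}
Let $P$ be feasible. By Lemma~\ref{lem:guard}, it uses only route edges,
so it is the subdivision of an $s$-$t$ path $P_H$ of $H$. By
\eqref{eq:count}, two spanning trees leave only $W-1=10\ell$ edges for
$P$. Hence $P_H$ has at most $\ell$ edges.

Suppose that $P_H$ contains both edges of a conflict. Then $P$ contains
all four route edges at the two markers. These markers and the guard of
their conflict vertex form a vertex set with no leaving edge in
$G-E(P)$. This set omits $z$, so $G-E(P)$ is disconnected, a
contradiction.
\end{proof}

For the converse, we need a bound on the cuts of the cylinder. For
$U\subseteq V(G_0)\setminus\{z\}$, let $c(U)$ be the number of cylinder
edges leaving $U$, and let $\tau(U)$ be the number of taps in $U$.

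\begin{lemma}\label{lem:cylinder}
We have $c(U)\geq\min\{2W,2\tau(U)\}$. If $U$ contains a grid vertex,
then also $c(U)\geq4$.
\end{lemma}
\begin{proof}
A cycle with vertices both inside and outside $U$ has at least two edges
leaving $U$. If $U$ contains an entire ring, then it meets all $W$ rails.
Each rail contains $z\notin U$, so $c(U)\geq2W\geq4$.

Otherwise, every ring meeting $U$ contributes at least two edges.
Different taps lie on different rings, so $c(U)\geq2\tau(U)$. If $U$
contains a grid vertex, then its ring and its rail each contribute at
least two edges.
\end{proof}

\begin{lemma}\label{lem:complete}
If the CFP instance is positive, then $G$ has a feasible $s$-$t$ path.
\end{lemma}
\begin{proof}
Let $P$ be the subdivision of a conflict-free path of length at most
$\ell$. Put $D=V(P)$, so $|D|\leq W$, and let $G_1=G_0-E(P)$. Contracting
the guards of $G-E(P)$ gives $G_1$. By the observation after
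Theorem~\ref{thm:packing}, it suffices to verify the conditions of
Lemma~\ref{lem:criterion} for $G_1$, $z$, and $D$.

Fix a nonempty set $U\subseteq V(G_1)\setminus\{z\}$. All cylinder edges
belong to $G_1$. If $c(U)\geq2W$, both conditions hold. By
Lemma~\ref{lem:cylinder}, we may therefore assume that
$c(U)\geq2\tau(U)$.

Call a path of $G_1$ an \emph{outlet} if it has at least one edge, uses
no cylinder edge, and ends at a tap outside $D$. Write
$\tau(U)=\tau_0+\tau_1$, where $\tau_1$ counts the taps in $U\cap D$.
Suppose that $q$ edge-disjoint outlets start in $U$. A tap is incident
with at most two non-cylinder edges, so at most $2\tau_0$ of these
outlets end in $U$. Each of the others contains a non-cylinder edge
leaving $U$. Consequently,
\begin{equation}\label{eq:outlets}
 d_{G_1}(U)\geq2(\tau_0+\tau_1)+(q-2\tau_0)=2\tau_1+q.
\end{equation}

\subparagraph*{Condition (a).}
We assign two outlets to each vertex of $D$ that is not a tap.
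\begin{itemize}
\item At a junction, use the two route edges not in $P$. They lie on
subdivisions of unused edges of $H$, so they end at taps outside $D$.
\item At a marker $a$, let $b$ be its partner and let $w$ be their
conflict vertex. The edge of $H$ carrying $b$ is unused, because the path
is conflict-free. Follow $a,w,b$ twice, using different parallel edges.
Finish the two paths along the two different route edges at $b$.
\end{itemize}
All these outlets are edge-disjoint. Each conflict has at most one marker
in $D$, and each route edge has at most one endpoint that is not a tap.
Applying \eqref{eq:outlets} with $q=2(|U\cap D|-\tau_1)$ proves (a).

\subparagraph*{Condition (b).}
Suppose that $U\cap D=\varnothing$. Then no edge of $P$ leaves $U$, so
$d_{G_1}(U)=d_{G_0}(U)$. If $U$ contains a grid vertex or at least two
taps, Lemma~\ref{lem:cylinder} gives (b). If $U$ consists of a single tap,
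this tap is neither $s$ nor $t$ and has degree four.

In the remaining case, $U$ contains a junction, a marker, or a conflict
vertex. Such a vertex has four edge-disjoint paths to taps in $G_0$ that
avoid the cylinder edges. For a junction, take its four route edges. For
a marker, take its two route edges and the two paths through its partner.
For a conflict vertex, take two paths through each of its markers. At
most $2\tau(U)$ of the four paths end in $U$. Therefore
\[
 d_{G_0}(U)\geq2\tau(U)+(4-2\tau(U))=4. \qedhere
\]
\end{proof}

\subsection{Consequences}
\label{sec:consequences}

\begin{theorem}\label{thm:main}
Given a simple $N$-vertex graph $F$ and an integer $2\leq k\leq N$, one
can construct in polynomial time a simple graph $G'$ such that:
\begin{enumerate}
\item $G'$ is label-connected if and only if $F$ has a $k$-clique;
\item the excess of $G'$ satisfies $10\leq\delta=\Oh(k^2\log N)$;
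\item one vertex of $G'$ has degree $2\delta+2$, three vertices have
degree two, and all other vertices have degree four.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:clique}, construct $G$ as above, and add the path of
Theorem~\ref{thm:ptt}. The result $G'$ is simple, and the equivalence
follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}. The last step
adds three vertices and four edges. By \eqref{eq:count}, the excess of
$G'$ is thus $W-1=10\ell$. The hub has degree $2W=2\delta+2$, the degrees
of $s$ and $t$ become four, and the three new vertices have degree two.
\end{proof}

An ordering of the edges can be checked for temporal connectivity in
polynomial time, so \Gossip belongs to NP. This gives the answer to (Q3).

\begin{corollary}\label{cor:np}
\Gossip is NP-complete on simple graphs with exactly one vertex of degree
greater than four.
\end{corollary}

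The bound on the excess gives the answer to (Q2).

\begin{corollary}\label{cor:kernel}
Consider \Gossip on simple graphs with exactly one vertex of degree
greater than four, parameterized by the excess, the degree surplus, or
the maximum degree. For each parameter, the problem is WK[1]-hard and has
no polynomial compression unless \collapse.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:main}, the three parameters equal $\delta$,
$2\delta-2$, and $2\delta+2$. The reduction is therefore a polynomial
parameter transformation from \Clique parameterized by $k\log N$.

Now take $q$ instances of \Clique with $N$ vertices and clique size $k$.
We may assume $2\leq k\leq N$, since the other cases are trivial. Their
disjoint union has a $k$-clique exactly when one of them does. Applied to
this union, Theorem~\ref{thm:main} produces parameters of size
$\Oh(k^2\log(qN))$. Theorem~\ref{thm:cross} completes the proof.
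\end{proof}

The surplus of the hub can also be spread over vertices of degree five.

\begin{corollary}\label{cor:five}
Consider \Gossip on simple graphs of maximum degree five, parameterized
by the excess or by the number of vertices of degree five. For each
parameter, the problem is WK[1]-hard and has no polynomial compression
unless \collapse.
\end{corollary}
\begin{proof}
Build a graph $Z$ from $2W$ copies of $K_4$, with vertex sets
$\{a_i,b_i,c_i,d_i\}$, by adding $c_ia_{i+1}$ and $d_ib_{i+1}$ for
$i<2W$. The edges of $Z$ split into two spanning trees. In $G$, replace
the hub by $Z$ and attach the $i$-th former hub edge to $a_i$.

The new graph is simple and has maximum degree five. Only the vertices
$a_2,\ldots,a_{2W}$ have degree five. Since $|E(Z)|=2(|V(Z)|-1)$,
equation~\eqref{eq:count} still holds. Every edge leaving $Z$ enters a
guard, so feasible paths avoid $Z$. By the observation after
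Theorem~\ref{thm:packing}, the two graphs have the same feasible paths.
Now add the path of Theorem~\ref{thm:ptt} and argue as in
Corollary~\ref{cor:kernel}.
\end{proof}

\section{Representing Sparsity Matroids}
\label{sec:matroids}

We finally turn to the matroids occurring in (Q1).

\begin{theorem}\label{thm:transversal}
Let $T$ be the transversal matroid on $X$ of a bipartite graph with sides
$X,Y$ in which every $x\in X$ has a neighbor. In linear time, one can
construct a simple graph $G$ and a partition
$E(G)=B\mathbin{\dot\cup}\{e_x:x\in X\}$ such that $x\mapsto e_x$ is an
isomorphism from $T$ to $(M(G)\vee M(G))/B$.
\end{theorem}
\begin{proof}
Start with a copy $K$ of $K_4$ and fix distinct vertices $z,z'$ in it.
Add the vertices of $Y$ and join each of them to $z$. For $x\in X$, list
its neighbors as $y_{x,1},\ldots,y_{x,d_x}$. Add a path
\[
 z'=p_{x,0},\ p_{x,1},\ \ldots,\ p_{x,d_x},\ p_{x,d_x+1}=z
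\]
with new internal vertices, and join $p_{x,j}$ to $y_{x,j}$ for
$1\leq j\leq d_x$. Let $e_x=z'p_{x,1}$, and let $B$ consist of all other
edges. For $I\subseteq X$, put $B_I=B\cup\{e_x:x\in I\}$. We show that
$B_I$ is a union of two forests exactly when $I$ can be matched into $Y$.
The case $I=\varnothing$ shows that $B$ is independent, so this proves
the theorem.

\subparagraph*{From Forests to a Matching.}
Suppose that $B_I$ is a union of two forests. Let $J\subseteq I$, let
$Y_J$ be its neighborhood in the bipartite graph, and put
$d=\sum_{x\in J}d_x$. Consider the vertex set consisting of $V(K)$, $Y_J$,
and the internal vertices of the paths for $J$. It has $4+|Y_J|+d$
vertices and spans $6+|Y_J|+2d+|J|$ edges of $B_I$. Two forests have at
most $6+2|Y_J|+2d$ edges on this set. Hence $|J|\leq|Y_J|$, and Hall's
theorem gives a matching of $I$.

\subparagraph*{From a Matching to Forests.}
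Fix a matching of $I$, and split $K$ into two spanning trees. We extend
them by assigning parents to vertices outside $K$.

In the first forest, every vertex of $Y$ has parent $z$. The parent of
$p_{x,j}$ is $y_{x,j}$, unless $x$ is matched to $y_{x,j}$. In that case,
its parent is $p_{x,j+1}$.

In the second forest, $p_{x,j}$ has parent $p_{x,j+1}$ whenever
$x\notin I$. If $x\in I$ is matched to $y_{x,i}$, then $p_{x,j}$ has
parent $p_{x,j-1}$ for $j\leq i$ and parent $p_{x,j+1}$ for $j>i$.
Moreover, $y_{x,i}$ has parent $p_{x,i}$. Unmatched vertices of $Y$ remain
isolated.

In each assignment, a vertex has at most one parent, and following
parents from a non-isolated vertex leads to $K$. Thus both edge sets are
forests. Each edge of $B_I$ is used exactly once.
\end{proof}

In the next statement, representations are over the rationals or over
explicitly given finite fields, so that Gaussian elimination takes
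polynomial time.

\begin{corollary}\label{cor:gammoids}
If the $(2,2)$-sparsity matroid of every simple graph can be represented
in deterministic polynomial time, then so can every transversal matroid
and every gammoid.
\end{corollary}
\begin{proof}
Representations of contractions and duals are obtained by Gaussian
elimination. For a transversal matroid, apply
Theorem~\ref{thm:transversal} to its non-loop elements and add a zero
column for each loop. Every gammoid is a restriction of the dual of a
transversal matroid, whose bipartite graph can be computed from the given
digraph in polynomial time~\cite{IP73,Marx09}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have established three limits on the tractability of \Gossip near the
minimum number of calls.
\begin{itemize}
\item \emph{Degrees.} One vertex of degree greater than four suffices
for NP-completeness.
\item \emph{Preprocessing.} Neither the excess nor the degree surplus
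admits a polynomial kernel unless \collapse, and both parameterizations
are WK[1]-hard.
\item \emph{Representations.} Representing $(2,2)$-sparsity matroids is
at least as hard as representing gammoids. This concerns exact
representations and does not exclude other ways of derandomizing the
excess algorithm.
\end{itemize}

Two questions are left open here.
\begin{enumerate}
\item What is the complexity of \Gossip on \emph{planar} graphs with few
vertices of degree greater than four, and does the excess admit a
polynomial kernel on planar graphs? Our tables and conflict gadgets
create many crossings.
\item Can $(2,2)$-sparsity matroids be represented in deterministic
polynomial time, or does at least the converse of
Corollary~\ref{cor:gammoids} hold?
\end{enumerate}

\end{document}
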